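\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Constraining dark energy with LISA without a model for the host galaxies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we show how LISA observations of massive black hole binaries can constrain the dark energy equation of state when there are no electromagnetic counterparts and no reliable model of which galaxies host the mergers. The method reflects the likelihood of each event about a trial cosmology. For homogeneous, inversion-symmetric clustering and symmetric distance errors, it gives confidence regions with exact coverage for any number of events and any host population. Among all regions with this property they have the smallest expected size under a chosen working model. A fitted version of the method asymptotically reaches the precision that would be available if the host population were known. We also bound that precision using only the power spectrum of the hosts, for arbitrarily non-Gaussian clustering. Finally we extend the fitted method to skewed weak lensing errors and give conditions under which it remains optimal. All the results are analytic.
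\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}
The space-based gravitational wave (GW) detector LISA will measure luminosity distances to coalescing massive black hole (MBH) binaries at high redshift. To use these events as standard sirens we also need their redshifts. For a ``dark'' siren, which has no electromagnetic counterpart, the redshift can be inferred statistically from the galaxies in the error box~\cite{Schutz,MacLeod}.

Babak, Gair, Petiteau and Sesana~\cite{Babak} applied this idea to the dark energy equation of state, written as $\omega=-1+w$. In their simulations about thirty events reduced the uncertainty $|w|<0.3$ by a factor of 2 to 8, and a follow-up study reported $2\sigma$ errors of 4--8\%~\cite{Petiteau}. These results rest on two assumptions. The first is that we know how the probability of hosting a merger depends on the observed galaxy density, although the host itself is often too faint to see. The second is that weak lensing errors are Gaussian. The authors suggested that dropping the second assumption might improve the constraint.

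Later work has dealt with the unknown hosts in several ways.
\begin{itemize}
\item Forecasts for space-based detectors adopt a fixed weighting of the galaxies~\cite{Zhu,Laghi}. Simulations for ground-based detectors show that a wrong weighting can invalidate the posterior~\cite{Hanselman,Alfradique}.
\item The weighting can be inferred within a parametric family~\cite{Gray,Agapito,CrossParkin}, and the missing galaxies can be reconstructed from a clustering model~\cite{Barbieri,Ghosh}. The inference is then conditional on that family or model.
\item The events can be cross-correlated with the galaxies~\cite{Oguri,Ferri}. The closest precursor of our work is the estimator of~\cite{Zhang,ZhangYu}, whose best fit does not depend on the linear bias of the sources. These methods use only two-point information. Cheng and Gair~\cite{Cheng} related them to the catalogue method for Gaussian fields, and noted that their cross-correlation likelihood requires at least hundreds of events.
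\end{itemize}
We know of no earlier dark siren method with guaranteed coverage for a few tens of events and an unknown host population, or with a proof of optimality in that setting. We give such a method here. It uses the fact that, in the correct cosmology, the pattern of galaxies around a GW position is as probable as its mirror image. The statistical tools are classical: sign-flip tests and their optimality~\cite{LehmannStein,LehmannRomano}, the relation between the power of a test and the length of a confidence region~\cite{Pratt}, adaptive estimation of a centre of symmetry~\cite{Stein,Stone}, and score matching~\cite{Hyvarinen}.

We describe the model in Section~\ref{S:model} and construct the confidence regions in Section~\ref{S:mirror}. In Section~\ref{S:bound} we derive a limit on the precision of any analysis of the same data. We then treat skewed lensing errors in Section~\ref{S:lensing} and finish with a summary in Section~\ref{S:summary}.

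\section{Modelling the events and their host galaxies}
\label{S:model}
As in~\cite{Babak,Petiteau}, we represent the surroundings of each event by a snapshot of the Universe in which a fixed unit vector $e$ is the line of sight. We make four assumptions.

(i) The galaxy catalogue $G$, which lists positions and any other measured properties, has a distribution $P$. This is invariant under the translations $T_yG=G-y$ and the inversion $RG=-G$. The catalogue may be incomplete and arbitrarily non-Gaussian. Plane-parallel redshift-space distortions and symmetric redshift errors preserve both symmetries.

(ii) Mergers occur at a rate $m(x)\Lambda(dx)$. Here $m\ge0$ is an arbitrary profile with $\int m\,d^3x=1$, and $\Lambda$ is a random measure of unit mean density which describes the hosts. The pair $(G,\Lambda)$ has the symmetries in (i). We call the conditional mean $\lambda_G$ of $\Lambda$ given $G$ the \emph{host rule}. It satisfies
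\begin{equation}
\lambda_{T_yG}(B)=\lambda_G(B+y),\qquad \lambda_{RG}(B)=\lambda_G(-B)
\label{rule}
\end{equation}
for every region $B$. Any non-negative rule of unit mean density obeying (\ref{rule}) is allowed. This includes any weighting by luminosity, colour or local density, and hosts that are absent from the catalogue.

(iii) In the true cosmology the measured position is $x+\epsilon$, where $x$ is the position of the host. The error $\epsilon$, due to instrumental noise and lensing, is independent of $(G,x)$. Its density $f$ is absolutely continuous along $e$, and $I_f=\int f'^2/f\,d^3x$ is finite. A prime will always denote a derivative along $e$. The number $I_f$ is the Fisher information of an event with a counterpart.

(iv) Converting the distance to a redshift using $w$, in place of the reference value $w=0$, moves the GW position by $d(w)e$. We neglect the variation of $d$ across the error box. Different events are independent and may have different $P$, $\lambda$, $f$ and $d$.

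The data for one event are the catalogue $X$, centred on the GW position computed with $w=0$. We do not use the distributions of source masses and distances, or the cosmological information in the galaxy survey alone.

We write $\langle\cdot\rangle$ for an average over $P$ and define
\begin{equation}
u_G(y)=\int f(y-x)\,\lambda_G(dx).
\end{equation}
Let $\Psi$ be a bounded function of the catalogue. Its mean for a catalogue centred on $y=x+\epsilon$ is
\begin{eqnarray}
\int d^3y\,\Big\langle \Psi(T_yG)\int m(x)f(y-x)\lambda_G(dx)\Big\rangle
&=&\int d^3y\,\Big\langle \Psi(G)\int m(x+y)f(-x)\lambda_G(dx)\Big\rangle\nonumber\\
&=&\langle \Psi(G)\,u_G(0)\rangle ,
\end{eqnarray}
where we used (\ref{rule}) and the translation invariance of $P$. The unknown profile $m$ has dropped out. The observed catalogue is centred on $y-te$, with $t=d(w)$, so one more translation shows that its probability density relative to $P$ is
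\begin{equation}
L(t)=u_X(te).
\label{like}
\end{equation}
This is the single-event likelihood of~\cite{Babak} for a general host rule.

We abbreviate $u=u_G(0)$ and write $E[\Psi]=\langle u\Psi\rangle$ for an average over correctly centred events. The derivative of a function of the catalogue is $\Psi'=d\Psi(T_{te}G)/dt$ at $t=0$. The score, the information per event and the total information on $w$ are
\begin{equation}
\rho=\frac{u'}{u},\qquad I=E[\rho^2]=\Big\langle\frac{u'^2}{u}\Big\rangle,\qquad
{\cal I}_w=\sum_{j=1}^N\Big(\frac{\partial d_j}{\partial w}\Big)^2I_j .
\label{info}
\end{equation}
Let $v$ be defined like $u$, with $f$ replaced by the probability density $g=f'^2/(I_ff)$. The Cauchy--Schwarz inequality gives
\begin{equation}
u'^2\le I_f\,u\,v .
\label{CS}
\end{equation}
In particular $u'=0$ where $u=0$, and there we set $u'^2/u=0$. Since $\langle v\rangle=1$, we have $I\le I_f$.

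The difference $\sqrt{L(t)}-\sqrt{L(0)}$ is the integral from $0$ to $t$ of translates of $u'/(2\sqrt u)$. This function lies in $L^2(P)$, on which translations act continuously. The model is therefore differentiable in quadratic mean, which is the regularity condition for the asymptotic results we will quote from~\cite{LehmannRomano,Vaart}.

\section{Constraining $w$ without knowing the hosts}
\label{S:mirror}
In this section we assume that $f(-\epsilon)=f(\epsilon)$, as for the Gaussian errors of~\cite{Babak}, and call the model \emph{symmetric}. We do not assume that $f$, $P$ or $\lambda$ is known. From (\ref{rule}) we then have
\begin{equation}
u_{RG}(y)=u_G(-y).
\label{sym}
\end{equation}

We first illustrate what goes wrong with the usual posterior. Suppose that the analysis uses $u_0$, with score $\rho_0$ and information $I_0$, while the truth is $u=1-q+qu_0$ with $0<q<1$. The mean curvature of the negative log-likelihood is $\langle u'\rho_0\rangle=qI_0$, and the variance of the score is $qI_0+(1-q)\langle\rho_0^2\rangle$. By the standard large-$N$ formula~\cite{White}, the variance of the posterior peak exceeds the posterior variance by the ratio of these two quantities. For weak clustering the ratio is $1/q$. Weighting by the square of the density, when the hosts simply trace the density, corresponds to $q=1/2$. A nominal 95\% interval then has a coverage of 83\%, and more events do not help.

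\subsection{Reflecting the likelihoods}
We choose a prior $p_0(w)$ and any symmetric \emph{working model}, and use it to compute the curves $L_j(t)$ of Eq.~(\ref{like}). For a trial value $w_0$ and signs $s=(s_1,\dots,s_N)\in\{\pm1\}^N$ we define
\begin{equation}
Z_s=\int p_0(w)\prod_{j=1}^N L_j\big(d_j(w_0)+s_j[d_j(w)-d_j(w_0)]\big)\,dw .
\label{Z}
\end{equation}
When all the signs are positive this is the ordinary evidence, $Z_+$. A negative sign reflects the likelihood of that event about the trial cosmology. We rank the ordinary evidence among the reflected ones,
\begin{equation}
Q(w_0)=2^{-N}\big[\#\{s:Z_s>Z_+\}+U\,\#\{s:Z_s=Z_+\}\big],\qquad
{\cal C}=\{w_0:Q(w_0)>\alpha\},
\label{region}
\end{equation}
where $U$ is an independent uniform number in $[0,1]$ which breaks ties. Our main result is the following.

\emph{For every $N$ and every symmetric model, ${\cal C}$ contains the true $w$ with probability exactly $1-\alpha$, whether or not the working model is correct. If the data come from the working model with $w$ drawn from $p_0$, then ${\cal C}$ has the smallest expected length of all regions whose coverage is at least $1-\alpha$ in every symmetric model.}

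To prove the first statement, let $Y_j=T_{d_j(w_0)e}X_j$ be the catalogue centred using the trial cosmology. Let $R^sY$ be the data set in which the catalogues with $s_j=-1$ are inverted. Equation~(\ref{sym}) for the working model gives $Z_s(Y)=Z_+(R^sY)$. If $w=w_0$, then $Y_j$ has density $u_j$ relative to $P_j$, and both are invariant under $R$. The events are independent, so $R^sY$ has the same distribution as $Y$. We may therefore replace $Y$ by $R^{s'}Y$, with $s'$ uniformly random, without changing the distribution of $Q$. For fixed $Y$ this leaves the list of $2^N$ evidences unchanged and makes $Z_+$ a uniformly chosen entry of it. Hence $Q(w_0)$ is uniform on $[0,1]$.

For the second statement, let $\phi(Y)$ be the probability that a competing region excludes $w_0$, and put $\bar\phi(Y)=2^{-N}\sum_s\phi(R^sY)$. We take the $P_j$ of the working model, and any inversion-invariant sets of catalogues $A_j$ with $P_j(A_j)>0$. The rule
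\begin{equation}
\lambda_G(dx)=\frac{{\bf 1}_{A_j}(T_xG)}{P_j(A_j)}\,d^3x
\end{equation}
satisfies (\ref{rule}). We combine it with a Gaussian $f$ whose width tends to zero. By continuity of translations, the density of $Y_j$ at $w=w_0$ tends to ${\bf 1}_{A_j}/P_j(A_j)$ in $L^1(P_j)$. The coverage requirement therefore implies
\begin{equation}
\big\langle(\alpha-\bar\phi)\,{\bf 1}_{A_1\times\dots\times A_N}\big\rangle\ge0 .
\end{equation}
These product sets generate all the sets that are invariant under each separate inversion, and $\bar\phi$ has this invariance. The monotone class theorem then gives $\bar\phi\le\alpha$ almost everywhere.

Under the working model and the prior, the data have density $Z_+$. The probability of excluding $w_0$ is thus
\begin{equation}
\langle\phi Z_+\rangle=\Big\langle 2^{-N}\sum_s\phi(R^sY)\,Z_s(Y)\Big\rangle .
\end{equation}
Subject to $0\le\phi\le1$ and $\bar\phi\le\alpha$, the sum is largest when $\phi=1$ on the fraction $\alpha$ of sign patterns with the largest $Z_s$, with fractional weight at the boundary. This is the rule (\ref{region}). The expected length of a region is $\int[1-\langle\phi Z_+\rangle]\,dw_0$~\cite{Pratt}. We have minimised the integrand at every $w_0$, which completes the proof.

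Nothing in the argument requires $w$ to be a single number. It also gives joint regions of minimal expected volume for, say, $(H_0,\Omega_m,w)$. In practice one can draw $B$ random sign patterns and use $Q=(1+\#\{Z_s\ge Z_+\})/(B+1)$. The $B+1$ evidences are exchangeable when $w=w_0$, so the coverage is still at least $1-\alpha$.

\subsection{Learning the host rule from the events}
A poor working model can make ${\cal C}$ unnecessarily large. We now show that, for many events, ignorance of the hosts need not cost any precision.

We call a function of the catalogue odd or even according to its behaviour under $R$. Take a countable algebra of sets $A$ which generates all measurable sets of catalogues. Average each function ${\bf 1}_A(G)-{\bf 1}_A(RG)$ over translations along $e$, using a smooth even kernel with compact support and widths $1,1/2,1/3,\dots$. This gives a sequence $\varphi_1,\varphi_2,\dots$ of bounded odd functions with bounded derivatives.

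The span of this sequence is dense among the odd functions in $L^2(P)$, and in $L^2(uP)$ for every symmetric model. Indeed, the indicators span a dense set, and taking the odd part is an orthogonal projection. The smoothed functions converge to the unsmoothed ones boundedly and in probability, and so in both norms. Any physically motivated odd statistics with the same bounds can be placed at the start of the sequence.

Consider $N$ identically distributed events, and let $\varphi=(\varphi_1,\dots,\varphi_M)^T$. We compute
\begin{equation}
\hat\Sigma=\frac1N\sum_j\varphi(Y_j)\varphi(Y_j)^T,\qquad
\hat\mu=-\frac1N\sum_j\varphi'(Y_j),\qquad
W_s=\Big|\sum_js_j\,\hat\mu^T\hat\Sigma^{-1}\varphi(Y_j)\Big| ,
\label{fit}
\end{equation}
with a pseudo-inverse if necessary, and use $W_s$ in place of $Z_s$ in (\ref{region}). Let $I_M$ be the squared norm in $L^2(uP)$ of the projection of $\rho$ onto the span of $\varphi_1,\dots,\varphi_M$.

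\emph{The coverage is again exact for every $N$. If $I_M>0$ and $d(w)-d(w_0)=h/\sqrt N$, the probability of excluding $w_0$ tends, as $N\to\infty$, to}
\begin{equation}
\Phi\big(h\sqrt{I_M}-c_\alpha\big)+\Phi\big(-h\sqrt{I_M}-c_\alpha\big),
\label{power}
\end{equation}
\emph{where $\Phi$ is the normal distribution function and $\Phi(c_\alpha)=1-\alpha/2$. Moreover $I_M\to I$ as $M\to\infty$.}

In a model that is differentiable in quadratic mean, no asymptotically unbiased test of level $\alpha$ exceeds (\ref{power}) with $I$ in place of $I_M$~\cite{LehmannRomano,Vaart}. That limit applies even to an observer who knows $P$, $\lambda$ and $f$.

For the proof, note that the derivative of an odd function is even. Thus $\hat\Sigma$ and $\hat\mu$ do not change when a catalogue is inverted, and $W_s(Y)=W_+(R^sY)$. Exact coverage follows as before, even though the same events are used for the fit and for the test.

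Translation invariance gives $\langle(u\varphi)'\rangle=0$, and therefore
\begin{equation}
\mu\equiv-E[\varphi']=E[\rho\varphi].
\end{equation}
We discard components of $\varphi$ that are almost surely linearly dependent, so that $\Sigma=E[\varphi\varphi^T]$ is invertible. Then $\mu^T\Sigma^{-1}\varphi$ is the projection of $\rho$, and $I_M=\mu^T\Sigma^{-1}\mu$.

At $h=0$ we have $\hat\mu\to\mu$, $\hat\Sigma\to\Sigma$ and $E[\varphi]=0$. The sum in $W_+$, divided by $\sqrt N$, is therefore asymptotically normal with mean zero and variance $I_M$. For fixed data and random signs, the same normalised sum has variance $\hat\mu^T\hat\Sigma^{-1}\hat\mu\to I_M$ and terms of size $O(N^{-1/2})$. By the Lindeberg theorem, the rejection threshold divided by $\sqrt N$ tends in probability to $c_\alpha\sqrt{I_M}$.

For $h\ne0$ the threshold has the same limit, by contiguity. Le Cam's third lemma~\cite{Vaart} shifts the limiting mean of the statistic by $h$ times its covariance with the score, that is, by $hI_M$. This gives (\ref{power}). Finally, $\rho$ is odd by (\ref{sym}), so the density of the span gives $I_M\to I$.

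If the events fall into finitely many classes, we fit each class separately and weight its terms by $\partial d_j/\partial w$. The same argument then recovers ${\cal I}_w$. Equation~(\ref{power}) concerns values of $w_0$ near the truth. For a small sample and a wide range of $w$, the evidence (\ref{Z}) is the appropriate statistic.

\section{Bounding the information in a dark siren}
\label{S:bound}
The information $I$ depends on all the correlation functions of $\lambda$. It is natural to ask how much could be gained from the higher ones. Let $S({\bf k})$ be the power spectrum of $\lambda$, including shot noise, and define
\begin{equation}
J=\langle u'^2\rangle=\int\frac{d^3k}{(2\pi)^3}\,k_\parallel^2\,|\tilde f|^2S ,
\label{J}
\end{equation}
where a tilde denotes a Fourier transform. This is the information per event in a Gaussian forecast for the cross-correlation of sparse events with the field $\lambda$. It is not an upper bound on $I$. For example, take Gaussian errors of width $\sigma$ and the host density $1+\cos(kx_\parallel+\theta)$ with a uniformly random phase. Then $I=k^2(1-\sqrt{1-e^{-k^2\sigma^2}})$, which exceeds $J=k^2e^{-k^2\sigma^2}/2$. The power spectrum nevertheless limits $I$.

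\emph{For every host rule, every error density $f$, symmetric or not, and every $b>0$,}
\begin{equation}
I\le\int\frac{d^3k}{(2\pi)^3}\Big[(1+b)\,k_\parallel^2|\tilde f|^2+\frac{I_f}{4b}\,\big|(1+b)\tilde f-b\,\tilde g\big|^2\Big]S({\bf k}).
\label{bound}
\end{equation}

To derive this, put $a=1-(1+b)u$, so that $u'^2/u=(1+b)u'^2+a\,u'^2/u$. If $a\ge0$, then (\ref{CS}) and the inequality $4abv\le(a+bv)^2$ give
\begin{equation}
a\,\frac{u'^2}{u}\le I_f\,a\,v\le\frac{I_f}{4b}(a+bv)^2 .
\end{equation}
If $a<0$, the inequality between the outer expressions is trivial. Now $a+bv=b(v-1)-(1+b)(u-1)$ is linear in the fluctuation of $\lambda$. Its mean square is an integral over $S$, and averaging gives (\ref{bound}).

Both terms in (\ref{bound}) are variances of linear functionals of $\lambda$, and taking a conditional mean cannot increase a variance. The bound therefore also holds when $S$ is the spectrum of the true host population $\Lambda$. In that form it applies to a galaxy survey of any depth.

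Now suppose that the errors are independent and Gaussian, with width $\sigma$ along the line of sight and $\sigma_\perp$ across it. Then $I_f=\sigma^{-2}$ and $\tilde g=(1-k_\parallel^2\sigma^2)\tilde f$. We define the spectrum along the error cylinder and its maximum by
\begin{equation}
S_1(k)=\int\frac{d^2k_\perp}{(2\pi)^2}\,e^{-k_\perp^2\sigma_\perp^2}S({\bf k}_\perp,k),\qquad \ell=\sup_kS_1(k).
\end{equation}
The quantity $\ell$ is a length. Equation~(\ref{bound}) becomes
\begin{equation}
\frac{I}{I_f}\le\ell\int\frac{dk}{2\pi}\,e^{-k^2\sigma^2}\Big[(1+b)k^2\sigma^2+\frac{(1+bk^2\sigma^2)^2}{4b}\Big]
=\frac{\ell}{2\sqrt\pi\,\sigma}\Big(\frac34+\frac1{4b}+\frac{11b}{16}\Big).
\end{equation}
The best choice is $b=2/\sqrt{11}$. The fraction of the information that survives the loss of the counterpart therefore satisfies
\begin{equation}
\frac{I}{I_f}\le\min\Big\{1,\ \frac{3+\sqrt{11}}{8\sqrt\pi}\,\frac{\ell}{\sigma}\Big\},\qquad \frac{3+\sqrt{11}}{8\sqrt\pi}<0.446 .
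\label{simple}
\end{equation}
If $S_1$ is flat, then $J=\ell/(4\sqrt\pi\sigma^3)$ and $I\le\frac12(3+\sqrt{11})J<3.16\,J$. In that case no use of non-Gaussian structure can reduce the error of the two-point forecast by more than a factor of 1.78. We do not claim that this constant is the best possible.

As an illustration, consider events at $z=1$ in the cosmology of~\cite{Babak}, with $H_0=73\,{\rm km\,s^{-1}Mpc^{-1}}$ and $\Omega_m=0.25$. Here $\partial\ln D_L/\partial w\approx-0.23$, and $\ln D_L$ grows by $5.1\times10^{-4}$ per comoving Mpc, so $\partial d/\partial w\approx450$~Mpc. A 3\% distance error corresponds to $\sigma\approx59$~Mpc. Suppose that the hosts have number density $n$ and correlation function $(r/r_0)^{-\gamma}$, with $1<\gamma<3$. The correlation function is positive, so $S_1$ is largest at $k=0$, and
\begin{equation}
\ell=\frac{\sqrt\pi\,\Gamma(\frac{\gamma-1}2)\Gamma(\frac{3-\gamma}2)}{\Gamma(\frac\gamma2)}\,r_0^\gamma(2\sigma_\perp)^{1-\gamma}+\frac1{4\pi n\sigma_\perp^2}.
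\end{equation}
We take $\gamma=1.8$, $r_0=5$~Mpc, $n=0.01\,{\rm Mpc}^{-3}$ and $\sigma_\perp=5$~Mpc, which is about five arcminutes. Then $\ell\approx16$~Mpc and $I/I_f\lesssim0.12$. Thirty such events with counterparts would give an error of $0.024$ on $w$. Without counterparts, the Cram\'er--Rao bound is at least about $0.07$, however deep the survey. Errors as small as those of~\cite{Petiteau} thus require more informative events, or more strongly clustered hosts, than in this example.

\section{Including non-Gaussian weak lensing}
\label{S:lensing}
The lensing magnification has a skewed distribution. Hirata, Holz and Cutler~\cite{Hirata} showed that its shape can be exploited for sirens with counterparts. We now treat dark sirens with a skewed error density $f$, which we assume to be known. The host rule remains unknown.

Exact coverage can be kept by displacing each GW position by $-\epsilon^*$, where $\epsilon^*$ is an independent draw from $f$. The total error $\epsilon-\epsilon^*$ is symmetric, so Section~\ref{S:mirror} applies. This adds noise, however, and for large $N$ it is better to average over the displacement. We define
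\begin{equation}
(F\Psi)(G)=\int f(\epsilon)\,\Psi(T_{-\epsilon}G)\,d^3\epsilon .
\end{equation}
The adjoint $F^\dagger$ in $L^2(P)$ has $T_\epsilon$ in place of $T_{-\epsilon}$, and it commutes with $F$. The function $F^\dagger u$ is $\lambda$ smoothed with the autocorrelation of $f$. An autocorrelation is symmetric, so $F^\dagger u$ is even. For every bounded odd $\varphi$ and every host rule we therefore have
\begin{equation}
E[F\varphi]=\langle\varphi\,F^\dagger u\rangle=0 .
\label{unbiased}
\end{equation}

We now use $F\varphi$ in place of $\varphi$ in (\ref{fit}). The derivation of (\ref{power}) needed only that these functions have mean zero, are bounded and have bounded derivatives. It therefore still applies, and at $h=0$ it shows that the coverage tends to $1-\alpha$ (compare~\cite{Hemerik}). As $M\to\infty$, $I_M$ increases to $I_*=E[\rho_*^2]$, where $\rho_*$ is the projection of $\rho$ onto the closed span of the $F\varphi_i$.

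To show that $I_*$ is optimal we make three further assumptions. A fraction $c_->0$ of the mergers is spread uniformly, so that $\lambda(dx)\ge c_-d^3x$. The smoothed density is bounded, $u\le c_+$. Finally, $\tilde f$ has no zeros. The last condition holds for any infinitely divisible distribution, including the Gaussian, the lognormal~\cite{Thorin} and their convolutions.

\emph{Under these assumptions there are one-parameter families of host rules, containing the true rule, for which the Fisher information on $t$ after marginalising over the host parameter is at most $I_*+\delta$, for any given $\delta>0$. In addition,}
\begin{equation}
\frac{J}{c_+}\le I_*\le I\le\frac{J}{c_-}.
\label{sandwich}
\end{equation}

To prove this, let $\zeta=\rho-\rho_*$. The function $u\zeta$ lies in $L^2(P)$ and has mean zero. Orthogonality gives $\langle\varphi_i\,F^\dagger(u\zeta)\rangle=0$ for every $i$, so $F^\dagger(u\zeta)$ is even. The operator $F^\dagger F$ has a symmetric kernel and so commutes with inversion. Hence, for $\eta>0$, the function
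\begin{equation}
\psi_\eta=(F^\dagger F+\eta)^{-1}F^\dagger(u\zeta)
\end{equation}
is even and has mean zero. In the spectral representation of the translations, $F\psi_\eta$ is $u\zeta$ multiplied by $|\tilde f|^2/(|\tilde f|^2+\eta)$. It therefore tends to $u\zeta$ in $L^2(P)$ as $\eta\to0$. We approximate $\psi_\eta$ by a bounded even function $\psi$ of mean zero. Since $F$ is a contraction and $u\ge c_-$, we can make $E[(F\psi/u-\zeta)^2]$ as small as we wish.

The host rule $\lambda_G(dx)+\tau\psi(T_xG)\,d^3x$ is allowed for small $|\tau|$, and the score for $\tau$ is $F\psi/u$. The marginalised information on $t$ is
\begin{equation}
\min_\beta E\big[(\rho-\beta F\psi/u)^2\big]\le E\big[(\rho-F\psi/u)^2\big],
\end{equation}
and the right-hand side is arbitrarily close to $E[\rho_*^2]=I_*$. This proves the first statement.

Next, $F^\dagger u'$ is the derivative of an even function and so is odd. Thus $E[u'F\psi/u]=\langle\psi F^\dagger u'\rangle=0$, and in the limit $E[u'\zeta]=0$. It follows that
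\begin{equation}
J=E[u'\rho]=E[u'\rho_*]\le\sqrt{I_*\langle uu'^2\rangle}\le\sqrt{I_*c_+J}.
\end{equation}
This is the first inequality in (\ref{sandwich}). The other two follow from the definition of a projection and from $u\ge c_-$.

When the clustering is weak, in the sense that $c_\pm\to1$, both $I_*/J$ and $I/J$ tend to one. Ignorance of the hosts then costs nothing even for skewed errors. We can evaluate the gain from the skewness in this limit. Suppose that $S_1$ is flat, and that the radial error has density $f_\parallel$ and is independent of the sky error. Equation~(\ref{J}) gives $J=\ell\int f_\parallel'^2dx$.

Let $f_\parallel$ be, up to a shift and a reflection, a lognormal with $\ln x$ of mean zero and variance $\nu^2$. Its variance is $e^{\nu^2}(e^{\nu^2}-1)$. Substituting $y=\ln x$, we find
\begin{equation}
\int f_\parallel'^2dx=\frac1{2\pi\nu^2}\int\Big(1+\frac y{\nu^2}\Big)^2e^{-3y-y^2/\nu^2}dy=\frac{(2+\nu^2)\,e^{9\nu^2/4}}{8\sqrt\pi\,\nu^3}.
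\end{equation}
The ratio to the value for a Gaussian of the same variance does not depend on the overall scale, and is
\begin{equation}
\frac{J_{\rm lognormal}}{J_{\rm Gaussian}}=e^{15\nu^2/4}\Big(1+\frac{\nu^2}2\Big)\Big(\frac{e^{\nu^2}-1}{\nu^2}\Big)^{3/2}.
\label{gain}
\end{equation}
This exceeds one for every $\nu>0$, which confirms the suggestion of~\cite{Babak} in this model. For $\nu=0.5$, a skewness of 1.75, the ratio is 3.5. The asymptotic error on $w$ is then a factor of 1.9 below the Gaussian forecast, and it is attained without a host model. Instrumental noise is neglected in (\ref{gain}) but can be included through (\ref{J}).

\section{Summary}
\label{S:summary}
In this article we have removed the need for a correct host model from the statistical measurement of dark energy with LISA. For symmetric errors, reflecting the single-event likelihoods gives confidence regions with exact coverage for any number of events. They have the smallest expected size, under the working model, that is compatible with this guarantee. A fitted version asymptotically matches an observer who knows the host population. For skewed lensing of known form the fitted method remains asymptotically valid, and it is optimal under the conditions of Section~\ref{S:lensing}. In a weakly clustered lognormal example it reduces the error on $w$ by a factor of 1.9 relative to Gaussian errors of the same variance. We have also shown that, for Gaussian errors, a dark siren carries at most a fraction $0.446\,\ell/\sigma$ of the information of a siren with a counterpart.

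These results are proved within the snapshot model of Section~\ref{S:model}. That model neglects changes across an error box in the clustering, the survey depth and the distance--redshift conversion. It also neglects GW selection that depends on the measurement error, and correlations between the lensing and the catalogued galaxies. Our numerical examples are evaluations of the formulae and are not a population forecast. Light-cone simulations will be needed to quantify the neglected effects and to find the size of the regions (\ref{region}) for a realistic set of LISA events.

\end{document}
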